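# A short proof of the factor-two adaptivity bound for pooled testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lock, Lopez, Marmolejo-Cossío, Tello Ayala and Parkes proved that an optimal dynamic pooled-testing policy has at most twice the welfare of an optimal static allocation with overlapping pools. We give a short elementary proof. The clearance probabilities of any policy satisfy two linear inequalities, and any vector satisfying them can be rounded to a static allocation with at least half its value. The resulting pools are disjoint, so the bound holds even against non-overlapping allocations, where the previous bound was four.

## 1. The theorem

### Model

There are $n$ agents. Agent $i$ has utility $u_i\ge 0$ and is healthy with probability $q_i\in(0,1]$, independently of the others. Otherwise the agent is infected. A *pool* is a set of at most $G$ agents. A pool tests negative exactly when all its members are healthy, and it then *clears* them. At most $B$ pools may be tested. Here $B$ and $G$ are positive integers; the case $B=0$ is trivial.

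A *dynamic policy* $\pi$ chooses each pool after seeing the earlier outcomes. Its welfare is
$$V(\pi)=\sum_i u_i\Pr(\pi\text{ clears }i).$$
A randomized policy is a mixture of deterministic ones, so we take a policy to be a decision tree. A *static allocation* fixes its pools in advance.

Let $\mathrm{OPT}_{\rm dyn}$, $\mathrm{OPT}^*$ and $\mathrm{OPT}$ be the largest welfare of, respectively, a dynamic policy, a static allocation, and a static allocation with pairwise disjoint pools. Clearly $\mathrm{OPT}\le \mathrm{OPT}^*\le \mathrm{OPT}_{\rm dyn}$.

### Previous results

The main theorem of Lock et al. [1, Theorem 5.5] is
$$\mathrm{OPT}_{\rm dyn}\le 2\,\mathrm{OPT}^*.$$
Their proof, the only one I know of, samples a path of the policy and randomly thins its pools. The analysis has four parts: a reduction of a normalized policy to a "query–offer" tree for each agent, an inductive invariant for monotone weights on increasing subsets of the Boolean cube, a three-case transfer to subcubes, and a coupling that passes to product priors.

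Finster et al. [2, Theorem 1] proved $\mathrm{OPT}^*\le 2\,\mathrm{OPT}$ by a separate argument. Together the two theorems give $\mathrm{OPT}_{\rm dyn}\le 4\,\mathrm{OPT}$.

### What is new

**Theorem.** *For every population, budget $B$ and pool-size cap $G$,*
$$\mathrm{OPT}_{\rm dyn}\le 2\,\mathrm{OPT}\le 2\,\mathrm{OPT}^*.$$

This contains both earlier factor-two theorems. The whole proof is Section 2, and it invokes no outside result. It is short because it does not imitate the policy: it extracts two linear inequalities and then discards the tree. None of the four parts above is needed.

**Credit.** Inequality (2) below is the "posterior domination" of [1, Lemma 3.1]. It is derived there from the Harris–FKG inequality and used for other results; we prove it directly. The variables $x_i$ and a bound on their sum appear in the proof of [1, Theorem 3.2]. Bounding adaptive policies by a linear program is a standard method, used for example by Dean, Goemans and Vondrák [3]. The first step of Lemma 2 is the pipage rounding of Ageev and Sviridenko [4]. The new ingredients are the second inequality in (1) and its use in the rounding.

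## 2. The proof

Write
$$q(A)=\prod_{i\in A}q_i,\qquad m_i=u_iq_i,\qquad r_i=\min\{1-q_i,\tfrac12\},$$
and $A-i$ for $A\setminus\{i\}$. Fix a policy $\pi$ and put
$$x_i=\frac{\Pr(\pi\text{ clears }i)}{q_i}.$$
Only healthy agents are cleared, so $x_i\in[0,1]$. Also $V(\pi)=\sum_i m_ix_i$.

**Lemma 1.** *The vector $x$ satisfies*
$$\sum_i x_i\le BG\qquad\text{and}\qquad \sum_i r_ix_i\le \frac B2. \tag{1}$$

*Proof.* For a test node $v$ of the tree, let $P_v$ be the probability of reaching $v$. Let $A_v$ be the set of agents in its pool who were not cleared on the way to $v$. The sum $\sum_vP_v$ is the expected number of tests, so it is at most $B$.

If a health profile reaches $v$, it still does so after we infect any members of $A_v$. Indeed, the earlier positive pools stay positive, and the earlier negative pools are disjoint from $A_v$. So, by independence, conditioning on $A_v$ being all healthy can only lower the probability of reaching $v$:
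$$\Pr(v\text{ is reached and }A_v\text{ is all healthy})\le P_v\,q(A_v). \tag{2}$$
If $i$ is cleared, the event in (2) occurs for some $v$ with $i\in A_v$. Hence
$$x_i\le\sum_{v:\,i\in A_v}P_v\,q(A_v-i). \tag{3}$$
Summing (3) over $i$ gives $\sum_ix_i\le\sum_vP_v|A_v|\le BG$.

For the second inequality, take any set $A$ of agents and toss independent coins with head probabilities $r_i\le\frac12$, for $i\in A$. Since $q_j\le 1-r_j$,
$$\sum_{i\in A}r_i\,q(A-i)\le\Pr(\text{exactly one head})\le\Pr(\text{odd number of heads})=\frac{1-\prod_{i\in A}(1-2r_i)}2\le\frac12 .$$
Multiplying (3) by $r_i$ and summing over $i$ therefore gives $\sum_ir_ix_i\le\frac12\sum_vP_v\le B/2$. ∎

From now on we use only that $x\in[0,1]^n$ satisfies (1). Let $L=\{i:q_i\ge\frac12\}$ be the set of low-risk agents. Then $r_i=1-q_i$ for $i\in L$, and $r_i=\frac12$ for $i\notin L$. Put
$$a=\frac1B\sum_{i\notin L}\frac{x_i}2,\qquad b=\frac1B\sum_{i\in L}r_ix_i .$$
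The second inequality in (1) says that $a+b\le\frac12$.

The *value* of a pool $t$ is
$$q(t)\sum_{i\in t}u_i=\sum_{i\in t}m_i\,q(t-i).$$
The welfare of a family of disjoint pools is the sum of their values. We allow empty pools, which have value $0$ and need not be tested.

**Lemma 2.** *There are $B$ disjoint pools inside $L$ with total value at least $(1-b)\sum_{i\in L}m_ix_i$.*

*Proof.* For $y\in[0,1]^L$ define
$$F(y)=\sum_{i\in L}m_iy_i\Bigl(1-\frac1B\sum_{j\in L-i}r_jy_j\Bigr).$$
Start from $y=(x_i)_{i\in L}$, where $F(y)\ge(1-b)\sum_{i\in L}m_ix_i$ and $\sum_iy_i\le BG$.

*Choose the agents.* While two coordinates $y_i,y_j$ are fractional, replace them by $y_i+s$ and $y_j-s$. As a function of $s$, $F$ is convex: it has degree at most two, and the coefficient of $s^2$ is $(m_ir_j+m_jr_i)/B\ge0$. So we can move in one of the two directions until $y_i$ or $y_j$ reaches $0$ or $1$, and end with $F$ no smaller.

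If one fractional coordinate remains, $F$ is affine in it, and we round it to the better of $0$ and $1$. Since $BG$ is an integer, $\sum_iy_i\le BG$ still holds. We have found a set $S\subseteq L$ with
$$|S|\le BG\qquad\text{and}\qquad F(\mathbf 1_S)\ge(1-b)\sum_{i\in L}m_ix_i.$$

*Form the pools.* Seat the agents of $S$ uniformly at random at $B$ tables with $G$ seats each, and let each table be a pool. By the union bound, $q(A)\ge1-\sum_{j\in A}r_j$ for $A\subseteq L$. So the total value of the pools is at least
$$\sum_{i\in S}m_i\Bigl(1-\sum_{j\in S-i}r_j\,\mathbf 1\{i\text{ and }j\text{ share a table}\}\Bigr). \tag{4}$$
Two distinct agents share a table with probability $\frac{G-1}{BG-1}\le\frac1B$. Hence (4) has expectation at least $F(\mathbf 1_S)$, and some seating does at least this well. ∎

**Proof of the Theorem.** Take as candidates the $B$ pools of Lemma 2 and the singletons $\{i\}$ with $i\notin L$. The candidates are pairwise disjoint, and $\{i\}$ has value $m_i$. Test the $B$ most valuable candidates.

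To bound their welfare, give weight $1-a$ to each pool of Lemma 2 and weight $x_i/2$ to each singleton $\{i\}$ with $i\notin L$. These weights lie in $[0,1]$ and sum to $(1-a)B+aB=B$. Among all such weightings, the weighted total value is largest when the $B$ most valuable candidates have weight $1$. Therefore
$$\mathrm{OPT}\ \ge\ (1-a)(1-b)\sum_{i\in L}m_ix_i+\frac12\sum_{i\notin L}m_ix_i\ \ge\ \frac12\sum_im_ix_i\ =\ \frac12V(\pi),$$
because $(1-a)(1-b)\ge1-a-b\ge\frac12$. Taking $\pi$ optimal completes the proof. ∎

## 3. Two consequences

Nothing in this section is needed for the Theorem.

Lock et al. obtain their bound agent by agent [1, Theorem 5.4]. A guarantee of that kind also follows here, now with disjoint pools.

**Corollary 3.** *For every policy $\pi$ there is a random static allocation with disjoint pools that clears each agent with at least half the probability that $\pi$ does.*

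*Proof.* Consider the finite zero-sum game in which the maximizer picks a disjoint allocation $T$, the minimizer picks an agent $i$, and the payoff is
$$\Pr(T\text{ clears }i)-\tfrac12\Pr(\pi\text{ clears }i).$$
The payoffs do not depend on the utilities. Any mixed strategy of the minimizer can be read as a utility vector, and the Theorem then gives a reply with nonnegative expected payoff. By von Neumann's minimax theorem, some distribution over $T$ has nonnegative expected payoff against every $i$. ∎

The proof is also an algorithm. For comparison, [1, Corollary 5.6] achieves $\mathrm{OPT}_{\rm dyn}/(2(e+1))$ using an exact single-test oracle, and the fully polynomial greedy algorithm of [2] achieves $\mathrm{OPT}/(5+\delta)$.

**Corollary 4.** *For rational input, a static allocation with disjoint pools and welfare at least $\mathrm{OPT}_{\rm dyn}/2$ can be computed in deterministic polynomial time.*

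*Proof.* If $B\ge n$, testing everyone individually is optimal. Otherwise, solve the linear program that maximizes $\sum_im_ix_i$ over $x\in[0,1]^n$ subject to (1). By Lemma 1 its value is at least $\mathrm{OPT}_{\rm dyn}$. Apply the rest of Section 2 to an optimal solution.

Choosing $S$ takes at most $n$ rounding steps. To find the seating, place the agents one at a time, each in a free seat that maximizes the conditional expectation of (4). This expectation never decreases, and it is easy to compute. If table $k$ has $f_k$ free seats and $f=\sum_kf_k$, then an unseated agent joins table $k$ with probability $f_k/f$, and two unseated agents share a table with probability $\sum_kf_k(f_k-1)/(f(f-1))$. Finally, sort the candidates by value and keep the best $B$. ∎

Whether the constant $2$ in the Theorem is best possible remains open.

## References

[1] E. Lock, N. Lopez, F. Marmolejo-Cossío, J. R. Tello Ayala and D. C. Parkes. *Dynamic Welfare-Maximizing Pooled Testing.* arXiv:2601.22419, 2026.

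[2] S. Finster, M. González Amador, E. Lock, F. Marmolejo-Cossío, E. Micha and A. D. Procaccia. *Welfare-Maximizing Pooled Testing.* arXiv:2206.10660, revised version. An earlier version appeared at EC 2023.

[3] B. C. Dean, M. X. Goemans and J. Vondrák. Approximating the stochastic knapsack problem: the benefit of adaptivity. *Mathematics of Operations Research* 33 (2008), 945–964.

[4] A. A. Ageev and M. I. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. *Journal of Combinatorial Optimization* 8 (2004), 307–328.
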